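\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}

\title{Sharp Exponents for Coloring Points with Respect to\\ Axis-Parallel Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\chi_k(n)$ be the least number of colors with which any $n$ points in the plane can be colored so that no axis-parallel rectangle containing at least $k$ of them is monochromatic. Chen, Pach, Szegedy, and Tardos proved that $\chi_k(n)$ is unbounded for every $k$. We show that
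\[
\chi_k(n)=(\log n)^{1/\lfloor (k-1)/2\rfloor+o(1)}
\]
for every fixed $k\ge3$. The earlier bounds on the exponent were $1/(k-1)$ and $1$. We also realize $k$-uniform hypergraphs of arbitrarily large girth and chromatic number by rectangles, which answers two questions of Dam\'asdi. Finally, we determine the corresponding exponent for arithmetic progressions whose difference is a power of 2.
\end{abstract}

\section{Introduction}

How many colors are needed to color a planar point set so that no rectangle holding many points is monochromatic? In this paper we answer this question, up to lower order factors, for every threshold of at least three points. We do the same for a related question on sets of integers.

A coloring of the vertices of a hypergraph $H$ is \emph{proper} if it leaves no edge monochromatic, and $\chi(H)$ is the least number of colors in a proper coloring. A vertex set is \emph{independent} if it contains no edge, and $\alpha(H)$ is the largest size of such a set. Thus $\chi(H)\ge |V(H)|/\alpha(H)$.

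All rectangles are closed and axis-parallel. Given a finite planar set $P$, the rectangle $Q$ \emph{cuts out} the set $P\cap Q$. A hypergraph on $P$ is \emph{realized by rectangles} if each of its edges is cut out by a rectangle. Let $H_k(P)$ be the hypergraph of all sets of at least $k$ points that are cut out by rectangles, and put
\[
\chi_k(n)=\max_{|P|=n}\chi(H_k(P)),\qquad \alpha_k(n)=\min_{|P|=n}\alpha(H_k(P)).
\]
We refer to the survey \cite{survey} for background on such problems. Our starting point is the following result.

\begin{theorem}[Chen, Pach, Szegedy, and Tardos \cite{CPST}]\label{thm:cpst}
For every $k\ge2$ we have $\chi_k(n)\to\infty$ as $n\to\infty$.
\end{theorem}

Their argument uses a uniformly random point set and gives $\chi_k(n)\ge(\log n)^{1/(k-1)-o(1)}$. Explicit, but much larger, examples were found by Chekan and Ueckerdt \cite{CU} for two colors and by Dam\'asdi \cite{D} for any number of colors.

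The case $k=2$ is the problem of coloring rectangle Delaunay graphs, and it behaves differently from the others. Tomon \cite{T} proved $\chi_2(n)\ge\exp(\Omega(\sqrt{\log n}))$, and a subpolynomial upper bound is announced in \cite{sub}; see also \cite{JKL} for random sets. In contrast, Ackerman and Pinchasi \cite{AP} showed that $\chi_3(n)=O(\log n)$. To our knowledge, no better upper bound was known for any larger fixed $k$. We determine the exponent of $\log n$ in all of these cases.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $r=\lceil k/2\rceil$. There are constants $c_k,C_k>0$ such that for all large $n$,
\[
c_k\left(\frac{\log n}{(\log\log n)^2}\right)^{1/(r-1)}\le\ \frac{n}{\alpha_k(n)}\ \le\ \chi_k(n)\ \le\ C_k(\log n)^{1/(r-1)}\log\log n .
\]
\end{theorem}

The lower bound is new for every $k\ge3$ and the upper bound for every $k\ge5$. In particular, the bound of Ackerman and Pinchasi is tight up to a factor of $O((\log\log n)^2)$, even for rectangles with four points. Equivalently, for fixed $k\ge3$ and $c\to\infty$, the smallest point set on which every $c$-coloring has a monochromatic rectangle with at least $k$ points has size $\exp(c^{\,r-1+o(1)})$.

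The upper bound is the harder half. It is easy to find one independent set of the right size, but removing such sets repeatedly costs an extra factor of $\log n$. The local lemma does not apply directly either, since a point may lie in polynomially many edges. We combine a few random colorings with a geometric argument that takes care of the points where they fail.

\subsection{Large girth and two questions of Dam\'asdi}

A \emph{cycle} of length $\ell\ge2$ in a hypergraph consists of distinct vertices $v_1,\dots,v_\ell$ and distinct edges $E_1,\dots,E_\ell$ with $v_i,v_{i+1}\in E_i$, indices taken modulo $\ell$. The \emph{girth} is the length of a shortest cycle. Dam\'asdi realized graphs of large girth and chromatic number by rectangles and asked about higher uniformities.

\begin{problem}[Dam\'asdi {\cite[Problems 5.1 and 5.2]{D}}]
Can rectangles realize $k$-uniform hypergraphs of arbitrarily large girth and chromatic number? Is this possible at least for $k=3$ and girth at least $3$?
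\end{problem}

We answer both questions in the affirmative, with a nearly optimal independence number. As in \cite{D}, a point set is \emph{ascending} if its $y$-coordinates increase from left to right, and a family of intervals is \emph{nested} if any two members are disjoint or comparable by inclusion.

\begin{theorem}\label{thm:girth}
Fix $k\ge2$ and $g\ge3$. For all large $n$ there is a $k$-uniform hypergraph $H$ on $n$ points of the plane that has girth at least $g$ and satisfies
\[
\alpha(H)=O\left(n\left(\frac{(\log\log n)^2}{\log n}\right)^{1/(k-1)}\right).
\]
Its edges are ascending sets, cut out by rectangles whose $y$-projections are nested. Conversely, for $k\ge3$, every $k$-uniform hypergraph of girth at least $3$ on $n$ points that is realized by rectangles has an independent set of size $\Omega(n/(\log n)^{1/(k-1)})$.
\end{theorem}

\subsection{Arithmetic progressions}

Let $D\subset\Nb$. A hypergraph on $V\subset\Zb$ is \emph{realized by $D$-progressions} if each edge has the form $A\cap V$, where $A$ is a finite arithmetic progression with difference in $D$. Answering a question of P\'alv\"olgyi, Dam\'asdi \cite{D} showed that for infinite $D$ these hypergraphs can have arbitrarily large uniformity and chromatic number. We add large girth, and we find the exponent when $D$ consists of the powers of 2.

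\begin{theorem}\label{thm:ap}
Fix $k\ge3$.
\begin{itemize}
\item[(i)] For every infinite $D$ and every fixed $g$, there are $k$-uniform hypergraphs on $n$ integers, realized by $D$-progressions, with girth at least $g$ and chromatic number at least $(\log n)^{1/(k-1)-o(1)}$.
\item[(ii)] If $D=\{1,2,4,\dots\}$, then every hypergraph on $n$ integers that is realized by $D$-progressions and has edges of size at least $k$ has chromatic number $O((\log n)^{1/(k-1)}\log\log n)$.
\end{itemize}
\end{theorem}

Section \ref{sec:constr} contains the constructions. In Section \ref{sec:anchor} we reduce the upper bounds to a statement on anchored sets, which is proved in Section \ref{sec:color}. Arithmetic progressions are treated in Section \ref{sec:ap}.

\section{Constructing the point sets}\label{sec:constr}

Both constructions choose the $y$-coordinates digit by digit, an idea that goes back to \cite{CPST}. The subdivision into cells and the use of low and high points are adapted from Tomon \cite{T}, who treated $k=2$.

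Take $n=m^t$ points with $x$-coordinates $1,\dots,n$. Each point will have $y$-coordinate $\sum_{j=1}^t d_jm^{t-j}$, where the digit $d_j\in\{0,\dots,m-1\}$ is chosen in step $j$. Before step $j$, the points that agree in $d_1,\dots,d_{j-1}$ form a \emph{row} of size $m^{t-j+1}$. We divide each row, from left to right, into \emph{cells} of $m$ consecutive points. In each cell we use every digit exactly once, so the new rows have the required size.

\begin{observation}\label{obs:cell}
Consider a cell of step $j$ and intervals $J,J'$. The points of the cell with $x\in J$ and $d_j\in J'$ are cut out by a rectangle in the final point set.
\end{observation}

Indeed, prescribing $d_1,\dots,d_{j-1}$ and requiring $d_j\in J'$ defines a horizontal strip that meets only the row of the cell. We may assume that $J$ lies within the horizontal span of the cell, and then the other cells of that row are excluded.

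\begin{lemma}\label{lem:groups}
Let $0<\rho\le1/2$ and $u\ge2r/\rho$. Suppose that $n$ points are partitioned into blocks of size $ru$. Split each block, independently and uniformly at random, into $u$ numbered groups of size $r$. Let $I$ be a fixed set of at least $\rho n$ points, and let $Z$ be the number of groups contained in $I$. Then for $0\le\theta\le1$,
\[
\Eb\,(1-\theta)^Z\le\exp\left(-\theta\rho^rn/(2r)\right).
\]
\end{lemma}

\begin{proof}
A uniformly random rearrangement of a fixed sequence is negatively associated \cite{JP}. Hence, for nonnegative decreasing functions of pairwise disjoint sets of its coordinates, the expectation of the product is at most the product of the expectations. Apply this in each block to the indicators of membership in $I$. We get $\Eb\,(1-\theta)^Z\le\exp(-\theta\,\Eb Z)$.

If a block has $i$ points in $I$, then each of its groups lies in $I$ with probability at least $(\max\{i-r,0\}/(ru))^r$. By convexity, $\Eb Z\ge\frac nr(\rho-1/u)^r\ge\rho^rn/(2r)$.
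\end{proof}

We will use that for $\rho n\ge1$ there are at most $(e/\rho)^{2\rho n}$ sets of size $\lceil\rho n\rceil$.

\begin{lemma}\label{lem:lower}
For $r\ge2$ and $0<\rho\le1/2$ there is a point set $P$ with $\alpha(H_{2r}(P))<\rho|P|$ and
$\log|P|=O(r^2\rho^{1-r}\log^2(1/\rho))$, where the implied constant is absolute.
\end{lemma}

\begin{proof}
Let $u=\lceil2r/\rho\rceil$, $h=\lceil16\rho^{-r}\rceil$, $m=ruh$ and $t=\lceil40r\rho^{1-r}\ln(e/\rho)\rceil$. Then $n=m^t$ has the stated size.

In each step, divide every cell into $h$ blocks of $ru$ consecutive points, and split the blocks into groups as in Lemma \ref{lem:groups}. The $h$ groups of a cell that carry the same number form a \emph{layer}. Give each layer its own interval of $rh$ digits. Declare each group \emph{low} or \emph{high} by an independent fair coin. Within a layer, the low points receive smaller digits than the high points. Among the low points, and also among the high points, the digits decrease from left to right.

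Suppose that a low group $G$ lies to the left of a high group $G'$ of the same layer. Let $J$ and $J'$ be the smallest intervals containing the $x$-coordinates and the digits of $G\cup G'$. Any other low point of the layer is to the left of $J$ or has a digit below $J'$. Any other high point is to the right of $J$ or has a digit above $J'$. By Observation \ref{obs:cell}, $G\cup G'$ is an edge of $H_{2r}(P)$.

Fix a set $I$ of size $\lceil\rho n\rceil$ and condition on the earlier steps. If $z$ groups of a layer lie in $I$, then the probability that no low one precedes a high one is $(z+1)2^{-z}\le2(3/4)^z$. There are $n/(rh)$ layers. By Lemma \ref{lem:groups} with $\theta=1/4$, the step creates no edge inside $I$ with probability at most
\[
2^{n/(rh)}\exp(-\rho^rn/(8r))\le\exp(-\rho^rn/(16r)).
\]
So $I$ is independent with probability at most $(e/\rho)^{-2.5\rho n}$, and a union bound finishes the proof.
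\end{proof}

To obtain the lower bound in Theorem \ref{thm:main}, take $\rho=C((\log\log n)^2/\log n)^{1/(r-1)}$ with $C=C(r)$ so large that the set of Lemma \ref{lem:lower} has at most $\sqrt n$ points. Place as many copies of it as possible far apart along the diagonal, and add fewer than $\sqrt n$ distant points to reach size $n$. Since $k\le2r$, this gives $\alpha_k(n)\le\rho n+\sqrt n\le2\rho n$.

\subsection{Large girth variant}

Here we prove the first part of Theorem \ref{thm:girth}, using the deletion method of Erd\H os \cite{E}. Given $0<\rho\le1/2$, let
\[
t=\lceil6k\rho^{1-k}\ln(e/\rho)\rceil,\qquad u=\lceil2k/\rho\rceil+4tg(4kt)^g,\qquad m=ku,\qquad n=m^t.
\]
Then $\log n=O(\rho^{1-k}\log^2(1/\rho))$. In each step, split every cell at random into $u$ numbered groups of size $k$. Group $i$ receives the digits $(i-1)k,\dots,ik-1$ from left to right. The edges of our hypergraph are the groups of all steps.

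Each edge is ascending and is cut out by a rectangle, by Observation \ref{obs:cell}. We take as its $y$-projection the smallest interval containing all numbers with the prescribed first $j-1$ digits and with $d_j$ in the range of the group. These intervals are nested. By Lemma \ref{lem:groups} with $\theta=1$, a fixed set of size $\lceil\rho n\rceil$ is independent with probability at most $(e/\rho)^{-3\rho n}$. So the independence number is less than $\rho n$ with probability more than $1/2$.

Next, consider cycles of length $\ell<g$ whose latest edge is created in step $j$. We may assume that $E_\ell$ is such an edge. Suppose that exactly $h$ edges of the cycle come from step $j$, and condition on the earlier steps. There are at most $2^\ell$ choices for the positions of these edges and $n$ choices for $v_1$. For $i<\ell$, an earlier edge $E_i$ together with $v_{i+1}$ can be chosen in at most $kt$ ways. If $E_i$ comes from step $j$, then $v_{i+1}$ is one of the $m$ points in the cell of $v_i$.

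The groups of step $j$ are disjoint, so we have specified $h$ disjoint pairs, each of which has to fall into one group. This has probability at most $(k/(m-2g))^h\le(2k/m)^h$. The expected number of such cycles is therefore at most
\[
2^\ell n(kt)^{\ell-h}m^{h-1}(2k/m)^h\le n(4kt)^\ell/m,
\]
where the factor $2^\ell$ also covers the choice of $h$. Summing over $j$ and $\ell$, we expect at most $n/4$ short cycles. Thus some outcome has at most $n/2$ short cycles and independence number less than $\rho n$. Delete a point from each short cycle, together with the edges through it. The remaining hypergraph has girth at least $g$, and its independent sets contain less than a $2\rho$ fraction of the vertices. Taking copies as above gives the result for all large $n$. \qed

\section{Anchored sets}\label{sec:anchor}

From now on the $n$ points of $P$ have distinct $x$-coordinates and distinct $y$-coordinates. This is no restriction, as a small perturbation preserves every set that is cut out by a rectangle.

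An \emph{anchor system} assigns to each $v\in P$ some vertical lines that avoid $P$, called the \emph{anchors} of $v$. We require that an anchor of $v$ is also an anchor of every point lying between that line and $v$. A set $A\ni v$ is \emph{anchored} with \emph{owner} $v$ if it is cut out by a rectangle with one vertical side on an anchor of $v$ and the other through $v$. It is \emph{left-anchored} if the anchor is on the left, in which case the owner is its rightmost point. Right-anchored sets are defined symmetrically.

\begin{observation}\label{obs:anchor}
If we delete the owner of an anchored set, or intersect the set with a horizontal strip, then the result is empty or anchored on the same side. If $v$ has at most $L$ anchors, then it owns at most $jL$ anchored sets of size $j$.
\end{observation}

For the second statement, fix an anchor and sort $v$ and the points between the anchor and $v$ by height. The set consists of $j$ consecutive points in this order, one of which is $v$.

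The next lemma is the standard decomposition used in \cite{AES} and \cite{AP}.

\begin{lemma}\label{lem:tree}
There is an anchor system with at most $\lceil\log_2n\rceil$ anchors per point such that, for $k\ge2$, every edge of $H_k(P)$ contains an anchored set of size $\lceil k/2\rceil$.
\end{lemma}

\begin{proof}
Halve $P$ by a vertical line and continue recursively in both parts. The anchors of $v$ are the lines used to halve the parts containing $v$. Given an edge, take the smallest part containing it. The halving line of that part crosses the rectangle of the edge, and the points of the edge on either side form an anchored set. One of these has at least $\lceil k/2\rceil$ points, and we delete owners until that many remain.
\end{proof}

This already gives the second part of Theorem \ref{thm:girth}. Put $L=\lceil\log_2n\rceil$. For $k\ge3$ each edge contains an anchored pair, and distinct edges contain distinct pairs if the girth is at least 3. So there are at most $2nL$ edges. Select each point with probability $p=(4L)^{-1/(k-1)}$ and delete one point from each selected edge. On average, at least $pn/2$ points remain.

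The upper bound in Theorem \ref{thm:main} follows from Lemma \ref{lem:tree} and the next result.

\begin{theorem}\label{thm:anchored}
Fix $r\ge2$. Suppose that every point has at most $L$ anchors, where $L\ge\max\{2,\log_2n\}$. Then $P$ can be colored with $O(L^{1/(r-1)}\log L)$ colors so that no anchored set of size $r$ is monochromatic.
\end{theorem}

Suppose that a graph is formed by joining each vertex $v$ to a set $N(v)$ of at most $d$ other vertices. Every subgraph has average degree at most $2d$, so the graph is $(2d+1)$-colorable. Applied to the anchored pairs, this settles the case $r=2$ with $O(L)$ colors. We will use the same fact twice more.

\section{Coloring anchored sets}\label{sec:color}

In this section we prove Theorem \ref{thm:anchored} for $r\ge3$. Implied constants depend on $r$, and we may assume that $L$ is large in terms of $r$. Let $a$ be the smallest even integer with
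\begin{equation}\label{eq:a}
a^{r-1}\ge2^rL,
\end{equation}
so that $a=\Theta(L^{1/(r-1)})$. A coloring of $S\subseteq P$ is \emph{good} if no anchored $r$-set contained in $S$ is monochromatic. We will partition $P$ into $O(\log L)$ sets, each of which has a good coloring with $O(a)$ colors. Using disjoint palettes then proves the theorem.

Only anchored sets with at most $r$ points are considered from now on. We say that $v$ \emph{sees} the points of the anchored sets it owns, and itself. Let $B(v,j)$ be the set of points that can be reached from $v$ in at most $j$ such steps. By Observation \ref{obs:anchor}, a point sees at most $r^3L$ points, so
\[
|B(v,r+1)|\le K:=(r^3L)^{r+1}.
\]

For a nonempty set $A$, let $X(A)$ and $Y(A)$ be the smallest closed intervals containing its $x$-coordinates and its $y$-coordinates. Write $H+v$ for $H\cup\{v\}$. A nonempty set $H\not\ni v$ is a \emph{petal} of $v$ if $H+v$ is anchored with owner $v$. It is a left or a right petal according to the side of $v$ on which it lies. Its \emph{type} is \emph{upper} if it lies entirely above $v$, \emph{lower} if it lies entirely below $v$, and \emph{mixed} otherwise. Note that the bounding box of $H+v$ contains no other point of $P$.

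\begin{lemma}\label{lem:petals}
Pairwise disjoint left petals of $v$ of the same type can be listed as $H_1,\dots,H_h$ so that $H_{i+1}$ lies entirely to the left of $H_i$ and $Y(H_{i+1}+v)\subseteq Y(H_i+v)$. If the type is upper or lower, then the intervals $Y(H_i)$ are pairwise disjoint. If it is mixed, then $Y(H_{i+1})\subseteq Y(H_i)$.
\end{lemma}

\begin{proof}
It suffices to compare two petals $H,H'$. Suppose that the leftmost point of their union is in $H'$. Then $X(H)\subseteq X(H'+v)$, so no point of $H$ has its height in $Y(H'+v)$. As the types agree, this gives $Y(H'+v)\subseteq Y(H+v)$ and the statements on $Y(H)$ and $Y(H')$. In turn, no point of $H'$ has its $x$-coordinate in $X(H+v)$, so $H'$ lies to the left of $H$.
\end{proof}

In particular, $X(H_h+v)$ contains every $X(H_i)$, and $Y(H_1+v)$ contains every $Y(H_i)$.

\subsection{Locally small sets}

We begin with a simple case that shows the method. Once $S$ is fixed, a \emph{run} is a left-anchored subset of $S$. If $H+v$ is a run with owner $v$ and $H$ is nonempty, then $H$ is a run and $v$ sees its owner.

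\begin{lemma}\label{lem:small}
If $|S\cap B(v,r)|<a^{r-1}$ for every $v$, then $S$ has a good coloring with $O(a)$ colors.
\end{lemma}

\begin{proof}
Call a run $R$ with owner $v$ \emph{heavy} if at least $a^{|R|-1}$ points of $S\cap B(v,|R|)$ have their $x$-coordinate in $X(R)$. Runs of size 1 are heavy, and runs of size $r$ are not.

Fix $v\in S$ and $j<r$. Consider the heavy runs $H$ of size $j$ that are left petals of $v$ and for which $H+v$ is not heavy. There are no $3a$ pairwise disjoint ones. Otherwise $a$ of them have the same type, and we list them as in Lemma \ref{lem:petals}. The intervals $X(H_i)$ are disjoint and lie in $X(H_a+v)$, so $H_a+v$ is heavy, a contradiction. The union of a maximal disjoint subfamily therefore has $O(a)$ points and meets every such $H$. Put these points into $N(v)$, for every $j$.

Build a run of size $r$ from left to right, and let $v$ be the first point whose addition makes it not heavy. Then the run contains both $v$ and a point of $N(v)$. Enlarge the sets $N(v)$ by the symmetric argument for right-anchored sets. Any proper coloring of the graph joining each $v$ to $N(v)$ is good, and $O(a)$ colors suffice.
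\end{proof}

\subsection{Sets with few witnesses}

Lemma \ref{lem:small} is not enough, because a random coloring may fail at many nearby points for a common reason. We will see that two such points in a suitable relative position still have an unlikely event located between them, either horizontally or vertically. The following setting records this.

Suppose that some pairs of points are designated as \emph{$x$-witnesses} and some as \emph{$y$-witnesses}. The \emph{interval} of an $x$-witness is the open interval between the $x$-coordinates of its two points, and similarly for a $y$-witness. A family of witnesses is \emph{separated} if they are all of the same kind and their intervals are pairwise disjoint. Put
\[
M=a(a/2)^{r-3}.
\]

\begin{lemma}\label{lem:witness}
Suppose that every ascending pair of points of $S$ is a witness, and that no set $B(v,r)$ contains a separated family of $M$ witnesses. Then $S$ has a good coloring with $O(a)$ colors. The same holds with descending pairs in place of ascending ones.
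\end{lemma}

\begin{proof}
A reflection in the $x$-axis reduces the descending case to the ascending one. A rotation by $180^\circ$ preserves the hypotheses and exchanges left and right. So it suffices to find sets $N(v)$ of size $O(a)$ such that every run of size $r$ contains some $v$ together with a point of $N(v)$.

We follow the previous proof. The new difficulty is that mixed petals have nested $y$-ranges, so they could share their $y$-witnesses. To control this, define a \emph{wall} of a run $R$ with owner $v$ to be a nonempty set $W$ of at most $r$ points that lies to the left of $R$ and is cut out by the rectangle $[\min X(W),x(v)]\times Y(W)$. Walls have the following property.

\begin{itemize}
\item[$(*)$] Let $W$ be a wall of a run with owner $v$, and let the run $H$ be a left petal of $v$ disjoint from $W$. Then no point of $H$ has its height in $Y(W)$. If $Y(H)$ meets $Y(W)$, then $W$ is a wall of $H$.
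\end{itemize}

To see this, assume that $Y(H)$ meets $Y(W)$. We have $y(v)\notin Y(W)$, say $v$ is above $W$. The top point of $W$ has its height in $Y(H+v)$ and is to the left of $v$, so it is to the left of all of $H$. By the definition of a wall, no point of $H$ has its height in $Y(W)$. Hence $H$ has points both above and below $W$. Then $Y(W)\subseteq Y(H+v)$, so all of $W$ is to the left of $H$, and $(*)$ follows.

For $3\le j\le r$ put $w_j=a(a/2)^{j-3}$ and $b_j=3^{j-2}rw_j/a$. Then $w_r=M$ and $b_3=3r$. Moreover $b_j\le w_j/2$, since $a$ is large, and
\begin{equation}\label{eq:b}
rw_j/2+ab_j\le b_{j+1}\qquad(3\le j<r).
\end{equation}
Call a run $R$ with owner $v$ \emph{$j$-heavy} if $B(v,|R|)$ contains a separated family of $w_j$ witnesses of one of the following two forms.
\begin{itemize}
\item[(X)] They are $x$-witnesses with intervals inside $X(R)$.
\item[(Y)] They are $y$-witnesses with intervals inside $Y(R)$, and for each wall $W$ of $R$, at most $b_j$ of these intervals meet $Y(W)$.
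\end{itemize}
By assumption no run is $r$-heavy. A run containing a $j$-heavy run is $j$-heavy, because its walls are also walls of the smaller run.

Fix $v\in S$. We define three families of left petals of $v$ contained in $S$, and show that each has only $O(a)$ pairwise disjoint members.

\medskip
\textbf{Family 1: single points $p$ above $v$ such that $\{p,v\}$ is not $3$-heavy.}
Suppose that there are $2a+1$ such points. By Lemma \ref{lem:petals} they form an ascending set. Its $2a$ consecutive pairs are witnesses, and $a$ of them are of the same kind, hence separated. If they are $x$-witnesses, then the leftmost point forms with $v$ a run satisfying (X).

If they are $y$-witnesses, take the highest point instead, and let $W$ be a wall of the resulting run. By $(*)$, any of our points with height in $Y(W)$ belongs to $W$. So at most $2r$ of the intervals have an endpoint in $Y(W)$. Any other interval meeting $Y(W)$ contains it, and there is at most one of those. As $2r+1\le b_3$, (Y) holds. Both cases contradict the definition of the family.

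\medskip
\textbf{Family 2: petals $H$ of size $2$ such that $H+v$ is ascending and not $3$-heavy.}
These are lower petals, and each is itself a witness. Among $2a$ disjoint ones, $a$ are witnesses of the same kind. List them as $H_1,\dots,H_a$; by Lemma \ref{lem:petals} they are separated. If they are $x$-witnesses, then $H_a+v$ satisfies (X).

Otherwise, let $W$ be a wall of $H_1+v$. At most $r$ of the $H_i$ meet $W$. By $(*)$, the others have no point with height in $Y(W)$, so at most one of their intervals meets $Y(W)$. Thus $H_1+v$ satisfies (Y), and again we have a contradiction.

\medskip
\textbf{Family 3: $j$-heavy petals $H$ of size $j$, $3\le j<r$, such that $H+v$ is not $(j+1)$-heavy.}
Fix $j$ and suppose that there are $6a$ disjoint ones. Then $a$ of them have the same type and are heavy in the same form. List them as $H_1,\dots,H_a$. All of their witnesses lie in $B(v,j+1)$. In case (X), the intervals $X(H_i)$ are disjoint, so $X(H_a+v)$ contains the intervals of $aw_j\ge w_{j+1}$ separated $x$-witnesses. This is a contradiction.

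In case (Y), note that $H_{i+1}$ is a wall of $H_i$: the relevant rectangle lies in the bounding box of $H_{i+1}+v$ and avoids $v$. Since $b_j\le w_j/2$, we can keep exactly $w_j/2$ witnesses of $H_i$ whose intervals avoid $Y(H_{i+1})$. For $i=a$ we keep any $w_j/2$. By Lemma \ref{lem:petals}, the intervals kept for $H_i$ avoid $Y(H_{i'})$ for every $i'>i$. So we have a separated family of $aw_j/2=w_{j+1}$ witnesses with intervals inside $Y(H_1+v)$.

Let $W$ be a wall of $H_1+v$. At most $r$ of the $H_i$ meet $W$, and each of them contributes at most $w_j/2$ intervals meeting $Y(W)$. Every other $H_i$ contributes at most $b_j$, by $(*)$. By \eqref{eq:b}, the run $H_1+v$ is $(j+1)$-heavy, a contradiction.

\medskip
Let $N(v)$ be the union of a maximal disjoint subfamily from each of the three families. It has $O(a)$ points and meets all members of all three. Suppose that a run $R$ of size $r$ does not contain any $v$ together with a point of $N(v)$. Let $p_1,p_2,p_3$ be its first three points from the left. We claim that they form a $3$-heavy run.

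If they are ascending, this follows from Family 2. Otherwise they contain a descending run of size 2. Namely, either $p_1$ is above $p_2$, or $p_3$ is not the highest of the three. In the latter case, $p_3$ and the next higher of the three points form a run by Observation \ref{obs:anchor}. This pair is $3$-heavy by Family 1, and so is the triple.

Now add the remaining points of $R$ from left to right. Family 3 shows that $R$ is $r$-heavy, which is impossible.
\end{proof}

\subsection{The random colorings}

In this subsection all petals have exactly $r-1$ points. Let $q=400a$ and $T=\lceil\log_2K\rceil=O(\log L)$. Choose independent uniformly random colorings $\psi_1,\dots,\psi_T\colon P\to[q]$.

A color is \emph{blocked} at $v$ in $\psi_i$, from the left or from the right, if $v$ has a petal on that side whose points all have this color. We call $v$
\begin{itemize}
\item \emph{lucky} if for some $i$ the color $\psi_i(v)$ is not blocked at $v$ in $\psi_i$;
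\item \emph{crowded} if it is not lucky, and in some $\psi_i$ at least $6a$ colors are blocked at $v$ from the same side;
\item \emph{unlucky} otherwise.
\end{itemize}
Give each lucky point the color $(i,\psi_i(v))$ for a suitable $i$. This is a good coloring of the lucky points with $Tq$ colors, since the color of the owner of a monochromatic anchored $r$-set would be blocked. It remains to treat the other two kinds of points.

\begin{lemma}\label{lem:unlucky}
With probability $1-o(1)$ as $L\to\infty$, every $B(v,r)$ contains fewer than $a^{r-1}$ unlucky points.
\end{lemma}

\begin{proof}
Put $w=a^{r-1}\ge L$ and fix a set $Z$ of $w$ points. Suppose that they are all unlucky. Then for each $(v,i)\in Z\times[T]$, the color $\psi_i(v)$ is one of fewer than $6a$ colors blocked from some side. At least half of these pairs use the same side. There are at most $2\cdot2^{Tw}$ ways to choose the side and the pairs.

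If the side is the left one, expose the colors from left to right; otherwise go in the other direction. The colors blocked at $v$ from the chosen side are known before $\psi_i(v)$ is exposed. So each chosen pair behaves as required with conditional probability at most $6a/q<1/64$. Hence all of $Z$ is unlucky with probability at most $2\cdot2^{Tw}8^{-Tw}=2\cdot4^{-Tw}$. There are at most $nK^w\le2^L2^{Tw}$ relevant sets $Z$, and $T\ge2$, so the union bound is at most $2^{1-L}$.
\end{proof}

For the crowded points we define witnesses, separately for each coloring $\psi=\psi_i$. A point has at most $rL$ petals, each monochromatic with probability $q^{-(r-2)}$. By \eqref{eq:a}, the expected number $\mu$ of monochromatic ones is at most $a/400$. Therefore any fixed family of petals of a point has $a$ pairwise disjoint monochromatic members with probability at most
\begin{equation}\label{eq:rare}
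\mu^a/a!\le(e\mu/a)^a\le e^{-2a}.
\end{equation}

Let $z\ne v$ be a point seen by $v$. Let $\Fc(v,z)$ be the family of petals of $v$ lying entirely beyond $z$. That is, they lie to the left of $z$ if $z$ is to the left of $v$, and to the right of $z$ otherwise. We define three events.
\begin{itemize}
\item $E(v,z)$: the family $\Fc(v,z)$ has $a$ pairwise disjoint monochromatic members.
\item $E^+(v,z)$: the conditional probability of $E(v,z)$, given the colors of the points above $v$, is at least $e^{-a}$.
\item $E^-(v,z)$: the event $E(v,z)$ holds and $E^+(v,z)$ does not.
\end{itemize}
By \eqref{eq:rare} and Markov's inequality, $E^+(v,z)$ has probability at most $e^{-a}$. By definition, $E^-(v,z)$ has conditional probability at most $e^{-a}$ given the colors of the points above $v$. The color of $v$ plays no role in these events.

A pair is an \emph{$x$-witness} if its points can be named $u,v$ so that $v$ has $a$ pairwise disjoint monochromatic petals in the open vertical strip between $u$ and $v$. It is a \emph{$y$-witness} if they can be named $u,v$ so that, for some $z$ seen by $v$,
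\begin{itemize}
\item $x(z)\le x(u)<x(v)$ or $x(v)<x(u)\le x(z)$, and
\item either $u$ is below $v$ and $E^-(v,z)$ holds, or $u$ is above $v$ and $E^+(v,z)$ holds.
\end{itemize}

\begin{lemma}\label{lem:few}
With probability $1-o(1)$ as $L\to\infty$, for every $i$, no set $B(v_0,r)$ contains a separated family of $M$ witnesses of $\psi_i$.
\end{lemma}

\begin{proof}
Fix $i$ and $v_0$. Each witness is specified by a pair $(u,v)$ or a triple $(u,v,z)$ from $B(v_0,r+1)$. So there are at most $2K^{3M}$ specifications of a separated family. We claim that for each of them, the $M$ required events hold together with probability at most $e^{-aM}$.

For $x$-witnesses the events depend on disjoint vertical strips, and the claim follows from \eqref{eq:rare}.

Consider a triple $(u,v,z)$ for a $y$-witness and a petal $H\in\Fc(v,z)$. We have $x(u)\in X(H+v)$ and $u\notin H+v$, so $y(u)\notin Y(H+v)$. If $u$ is below $v$, then all these petals lie above $u$, and so $E^-(v,z)$ depends only on points above $u$. If $u$ is above $v$, then all these petals lie below $u$, and so $E^+(v,z)$ depends only on points with height between $y(v)$ and $y(u)$.

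In both cases, the event depends only on points strictly above the lower end of the interval of the witness. Moreover, it has conditional probability at most $e^{-a}$ given the colors at or above the upper end. The intervals are disjoint, so exposing the colors from top to bottom proves the claim.

For large $L$ we have $K^3\le e^{a/2}$, and $aM=a^{r-1}/2^{r-3}\ge8L$ by \eqref{eq:a}. The union bound is thus at most $2nTe^{-aM/2}\le2^{L+1}Te^{-4L}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anchored}]
Fix colorings for which the conclusions of Lemmas \ref{lem:unlucky} and \ref{lem:few} hold. The lucky points are already colored, and Lemma \ref{lem:small} applies to the unlucky points.

Let $v$ be crowded, and choose $i$ and a side from which at least $6a$ colors are blocked in $\psi_i$. Petals of different colors are disjoint, so on this side $v$ has $2a$ pairwise disjoint monochromatic petals of the same type. By Lemma \ref{lem:petals} or its mirror image, their $x$-ranges are disjoint. Take the $a$ petals horizontally nearest to $v$, and let $z(v)$ be their point that is horizontally farthest from $v$. The other $a$ petals show that $E(v,z(v))$ holds. Assign to $v$ the sign $+$ if $E^+(v,z(v))$ holds, and the sign $-$ otherwise, in which case $E^-(v,z(v))$ holds.

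The index $i$, the side and the sign divide the crowded points into $4T$ classes. Consider a class $S$ with side left and sign $-$. Let $u,v\in S$ be an ascending pair with $u$ on the left. If $x(u)<x(z(v))$, then the $a$ nearest petals of $v$ lie between $u$ and $v$, and the pair is an $x$-witness of $\psi_i$. Otherwise $z(v)$ shows that it is a $y$-witness of $\psi_i$.

In the same way, all descending pairs are witnesses in the classes (left, $+$) and (right, $-$), and all ascending pairs are witnesses in the classes (right, $+$). By Lemma \ref{lem:witness}, every class has a good coloring with $O(a)$ colors. In total we have used $O(Ta)=O(L^{1/(r-1)}\log L)$ colors.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Arithmetic progressions}\label{sec:ap}

\begin{proof}[Proof of Theorem \ref{thm:ap}]
Dam\'asdi \cite[Theorem 1.6]{D} proved that for every infinite $D\subset\Nb$, a hypergraph realized by rectangles with nested $y$-projections can also be realized by $D$-progressions. Together with Theorem \ref{thm:girth}, this gives (i).

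For (ii) we use the heavy path decomposition \cite{ST}. Let $V$ be a set of $n$ integers. The distinct nonempty sets of the form $V\cap(b+2^i\Zb)$ are the nodes of a binary tree, with root $V$ and with the singletons as leaves. Order $V$ so that every node is an interval and, at each inner node, the first child is at least as large as the second. Represent $v\in V$ by the point whose $x$-coordinate is the position of $v$ in this order and whose $y$-coordinate is $v$.

For a node $U$, let $\ell(U)$ be the vertical line at distance $1/2$ to the left of its first point. The anchors of $v$ are the lines $\ell(U)$ with $v\in U$. This is an anchor system, since the nodes are intervals. On the path from the root to $v$, the line changes only when we pass to a second child, and then the size of the node is at least halved. So each point has at most $\log_2n+1$ anchors.

If $A$ is a finite progression whose difference is a power of 2, then $A\cap V$ is the intersection of a node with a horizontal strip. Hence the whole edge is anchored, and it contains an anchored set of size $k$. Apply Theorem \ref{thm:anchored} with $r=k$.
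\end{proof}

\section{Final remarks}

Our bounds leave a gap that is a power of $\log\log n$. It is open even for three points, where the upper bound is $O(\log n)$.

\begin{problem}
What is the exact order of $\chi_3(n)$?
\end{problem}

For hypergraphs of large girth we found the exponent of the independence number. The same exponent is correct for the chromatic number when the $y$-projections are nested, by the argument of Section \ref{sec:ap} with the axes exchanged. We do not know whether this assumption is needed.

\begin{problem}
Let $k\ge3$. Is the chromatic number at most $(\log n)^{1/(k-1)+o(1)}$ for every $k$-uniform hypergraph of girth at least $3$ on $n$ points that is realized by rectangles?
\end{problem}

Finally, our upper bound is for fixed $k$, and it says nothing when the number of colors is fixed and $k$ grows. Let $k(n)$ be the least $k$ with $\chi_k(n)\le2$. Lemma \ref{lem:lower} with $\rho=1/2$ gives $k(n)\ge(2-o(1))\log_2\log n$, and a random coloring gives $k(n)=O(\log n)$.

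\begin{problem}
Is it true that $k(n)=O(\log\log n)$?
\end{problem}

\end{document}
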